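\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cech}{\operatorname{\check{C}ech}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Koszul Complexes and Mirror Symmetry]{Continuation Cocycles, Koszul Complexes, and Homological Mirror Symmetry for Toric Varieties}
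\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abouzaid's theorem that the DG category of line bundles on a smooth projective toric variety is quasi-equivalent to a full sub-pre-category of the Fukaya pre-category of its mirror. The Floer and \v{C}ech complexes contain the same ordinary category of degree zero cocycles, and both are recovered from it by killing Koszul complexes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kontsevich's homological mirror symmetry conjecture \cite{Kon} asks for a chain-level equivalence between coherent sheaves on a variety and Lagrangian submanifolds of its mirror. When the variety is toric, the mirror is a complex torus equipped with a Laurent polynomial \cite{HV}, and the dual torus fibrations of Strominger, Yau and Zaslow \cite{SYZ} suggest that line bundles should correspond to Lagrangian sections.

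Abouzaid confirmed this, first on cohomology for the powers of an ample bundle \cite{A1}, and then for all line bundles with their $A_\infty$ structure \cite{A2}. The second step is much harder, because line bundles have higher cohomology, and so there are higher products to be matched. Our purpose is to show that these products need not be computed.

\subsubsection*{Statement of results}
Let $X$ be a smooth projective toric variety of dimension $n$. Write $\Delta$ for its fan, $\alpha_1,\dots,\alpha_r$ for the primitive generators of the rays, and $D_1,\dots,D_r$ for the corresponding divisors. Let $\Cech(X)$ be the DG category of line bundles on $X$, whose morphisms are the \v{C}ech complexes of the toric affine cover.

On the mirror side, let $N=(\bC^\star)^n$, with coordinates $z=e^{p+i\theta}$ and symplectic form $\omega=\sum dp_i\wedge d\theta_i$. An ample divisor $H=\sum\nu_jD_j$ determines the Laurent polynomials
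\[ W_t=-1+\sum_j t^{-\nu_j}z^{\alpha_j}, \]
which, as in \cite{A2}, we take to have $0$ as a regular value for large $t$.

By a \emph{potential} we mean a smooth map $W\colon N\to\bC$ which has $0$ as a regular value and whose zero set is symplectic. Two potentials are \emph{isotopic} if they are joined by a smooth family of potentials whose zero sets are carried to one another by a symplectic isotopy of $N$. The Fukaya pre-category $\Fuk(N,M)$ of Lagrangians with boundary on $M=W^{-1}(0)$ is recalled in Section \ref{sec:fuk}. We use complex coefficients throughout.

\begin{thm}\label{main}
Let $t$ be sufficiently large, and let $M$ be the zero set of a potential $W$ isotopic to $W_t$. Then $\Fuk(N,M)$ has a unital full sub-pre-category which is quasi-equivalent, as an $A_\infty$ pre-category, to $\Cech(X)$.
\end{thm}

This is \cite[Theorem 1.2]{A2}; in particular, $X$ need not be Fano. The potentials considered there are $W_t$ and its tropical localizations $W_{t,s}$, which are isotopic to it by \cite[Section 4]{A1}. That fact serves only to match the two statements, and our proof takes nothing from \cite{A1,A2} except the definition of $\Fuk(N,M)$.

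\begin{rem}
Our sub-pre-category consists of countably many Lagrangian discs, with infinitely many representatives of each line bundle. We do not compare it directly with the pre-category of tropical sections used to prove the theorem in \cite{A2}.
\end{rem}

Earlier proofs follow one of two routes. Abouzaid passes from holomorphic polygons to gradient trees by the theorem of Fukaya and Oh \cite{FO}, and from trees to cochains by means of further moduli spaces. Hanlon \cite{Han} adapted this method to monomially admissible Lagrangians, and Hanlon and Hicks \cite{HH} transferred the result to partially wrapped categories. The other route computes a category of constructible sheaves \cite{FLTZ,Kuw,Sh}. That computation can be made very short, as in Shende's note \cite{Sh}, but one then needs the comparison of sheaves with Floer theory \cite{NZ,GPS3}, and a description of the skeleton of $M$ \cite{GS,Zh}. We use neither gradient trees nor constructible sheaves, nor even the isomorphism between Floer and Morse cohomology. Apart from the foundations of exact Floer theory, including continuation elements, the inputs are the vanishing of the higher cohomology of ample bundles and the quotient construction for $A_\infty$ categories.

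\section{Outline of the proof and its sources}

There are four steps.
\begin{enumerate}
\item Construct admissible discs $L_k$, $k\in\bZ$, whose Floer theory is that of graphs of differentials of functions which are homogeneous at infinity (Section \ref{sec:sections}).
\item Observe that the Floer complexes of such graphs vanish in negative degrees, so that continuation elements are cocycles which compose strictly. Prove that a cube of these cocycles is acyclic if its edges come from functions with no common point of support (Section \ref{sec:general}).
\item Deduce that the ordinary category $\cB$ of line bundles and global sections is a subcategory of the Fukaya category, that it accounts for all the cohomology between two bundles whose difference is ample, and that Koszul complexes become acyclic (Section \ref{sec:monomials}).
\item Show that these properties, which the \v{C}ech category shares, identify both categories with the quotient of $\cB$ by Koszul complexes (Section \ref{sec:algebra}).
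\end{enumerate}

Several of the ideas have a history. The first step uses Mikhalkin's localization of monomials \cite{Mik}, in the symplectic form given to it in \cite{A1}. K\"ahler forms adapted to the fan are due to Zhou \cite{Zh} and Hanlon \cite{Han}. Our Lagrangians are versions of the monomially admissible sections of \cite{Han} and of their conical modifications in \cite{HH}. The third step is close to the computation of the coordinate ring in \cite{A1}, and to Hanlon's description of the defining sections of divisors as Floer-theoretic natural transformations.

The last step is a form of Serre's description of coherent sheaves as a quotient of graded modules. Its use here was suggested in the introduction of \cite{A1}, where the $A_\infty$ structure is identified as the obstacle. Quotient arguments also organize \cite{GPS3} and \cite{Sh}.

What removes the obstacle is the second step, a Floer-theoretic Mayer--Vietoris principle. We prove it with the action filtration, and the only polygons we count are perturbations of constant triangles.

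\section{The category of conical Lagrangian sections}\label{sec:sections}

\subsection{The Fukaya pre-category of a potential}\label{sec:fuk}
We recall the definition from \cite[Section 3.1]{A2}; the language of pre-categories is summarized in Appendix \ref{app:precat}.

An \emph{admissible brane} is a compact, exact, graded, spin Lagrangian $L\subset N$ with $\partial L\subset M$, which near its boundary is swept out by the symplectic parallel transport of $\partial L$ along a segment issuing from $0\in\bC$. Gradings refer to the volume form $\bigwedge dz_i/z_i$. A sequence $(L_0,\dots,L_d)$ is \emph{positive} if its segments lie in the left half plane in counter-clockwise order. It is \emph{transverse} if, in addition, its interior intersections are transverse and all moduli spaces of holomorphic polygons on its subsequences are regular. The complex $\CF^*(L_0,L_1)$ is generated by interior intersection points. The product $\mu_d$, of degree $2-d$, counts polygons whose boundary runs counter-clockwise through $L_0,\dots,L_d$, with signs as in \cite{Sei}.

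Two conventions belong to this definition. First, the compatible almost complex structure $J$ is an auxiliary choice, constrained only near $M$, where $W$ must be holomorphic, and at infinity. As in \cite{A2}, we shall make a convenient choice. Second, regularity is obtained by a generic small perturbation. In \cite{A2} one perturbs the Lagrangians near their intersection points, while in \cite{Sei} one lets $J$ depend on the domain. Our proof applies to either method.

\subsection{Conical sections in mirrors of toric varieties}
For $b\in\bR^r$, let $\psi_b$ be the function on $\bR^n$ which is linear on the cones of $\Delta$ and satisfies $\psi_b(\alpha_j)=b_j$. For $\eps\in\bR$ we write $b+\eps$ for the vector with entries $b_j+\eps$. Let $\St_j$ be the open star of $\alpha_j$, that is, the union of the relative interiors of the cones containing $\alpha_j$. The derivative of $\psi_b$ in the direction $\alpha_j$ satisfies
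\begin{equation}\label{eq:slope}
\partial_{\alpha_j}\psi_b=b_j\quad\text{on }\St_j.
\end{equation}

A smooth function $f$ on $\bR^n$ defines a Lagrangian
\[ \Lambda_f=\{\theta=-2\pi\nabla f(p)\} \]
in the universal cover of $N$. We call its image in $N$ the \emph{section of $f$}. The other lifts of this section are the $\Lambda_{f+m}$, where $m\in\bZ^n$ is regarded as a linear function.

The next statement contains all that we need to know about $M$. Its proof involves no holomorphic curves, and is given in Appendix \ref{app:potential}.

\begin{prop}\label{prop:collar}
Let $W$ be as in Theorem \ref{main}. After pulling back by a symplectomorphism isotopic to the identity, $M$ is disjoint from $\{|p|\le3\}$, and there are closed cones $U_j\subset\St_j\cup\{0\}$ covering $\bR^n$ and a number $\bar\eps\in(0,1)$ with the following property. Suppose that $0<\eps<\bar\eps$ and that
\[ \partial_{\alpha_j}f\in\eps+\bZ\quad\text{on }U_j\cap\{|p|\ge3\}\text{ for every }j. \]
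Then the section of $f$ over some closed disc containing $\{|p|\le3\}$ extends, by a collar lying in $\{|p|>3\}$, to an admissible Lagrangian disc whose segment has argument $\pi+2\pi\eps$. Away from $M$, the collar misses all such discs with a different value of $\eps$.
\end{prop}

We work in these coordinates from now on.

\begin{defin}
A smooth function $f$ on $\bR^n$ is {\bf conical} if it is homogeneous of degree one on $\{|p|\ge1\}$. Given $a\in\bZ^r$ and an open interval $E\subset(0,1)$, we say that $f$ has {\bf type} $(a,E)$ if
\begin{equation}\label{eq:type}
\partial_{\alpha_j}f\in a_j+E\quad\text{on }U_j\cap\{|p|\ge1\}\text{ for every }j.
\end{equation}
\end{defin}

To produce examples, fix a smooth function $\varrho>0$ on $\bR^n$ which equals $|p|$ for $|p|\ge1$. Given a compactly supported smooth probability density $\beta$ and $\eta>0$, set
\begin{equation}\label{eq:smooth}
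\psi_b^\eta(p)=\int\psi_b\big(p+\eta\varrho(p)y\big)\,\beta(y)\,dy .
\end{equation}
This function is smooth, by a change of variables, and conical. Its derivatives are
\begin{equation}\label{eq:deriv}
\partial_{\alpha_j}\psi_b^\eta(p)=\int(\partial_{\alpha_j}\psi_b)\big(p+\eta\varrho(p)y\big)\,\beta(y)\,dy+O\big(\eta\,|d\varrho(p)|\big).
\end{equation}
If $\eta$ is small and $p\in U_j\cap\{|p|\ge1\}$, the integral only sees points of $\St_j$, and so equals $b_j$ by \eqref{eq:slope}.

Choose $a^k\in\bZ^r$, for $k\in\bZ$, so that every element of $\bZ^r$ occurs for arbitrarily large positive and negative $k$. Choose disjoint open intervals $E_k\subset(0,\bar\eps)$, placed in increasing order, and points $\eps_k\in E_k$. Put
\[ f_k=\psi^{\eta_k}_{a^k+\eps_k}. \]
Define $\tilde f_k$ by the same formula, but with $\varrho$ replaced by a positive function $\tilde\varrho\le\varrho$ which equals $\varrho$ for $|p|\le2$ and is constant for $|p|\ge3$. For $\eta_k$ small, \eqref{eq:deriv} shows that both functions satisfy \eqref{eq:type} for $(a^k,E_k)$, and that $\tilde f_k$ satisfies the hypothesis of Proposition \ref{prop:collar} with $\eps=\eps_k$.

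Let $L_k$ be the resulting disc. Being a disc, it is exact and admits a grading and a spin structure. A sequence of these branes is positive exactly when its indices increase strictly. If $k\ne l$, then $\partial_{\alpha_j}(\tilde f_l-\tilde f_k)$ is never an integer on $U_j\cap\{|p|\ge1\}$. Hence all interior intersection points lie in $\{|p|<1\}$.

Regard $N$ as the cotangent bundle of the $\theta$-torus, with Liouville form $\lambda=p\cdot d\theta$. Let $J_0$ be a compatible almost complex structure which, on $\{|p|\ge1\}$, is invariant under dilation of $p$ and satisfies $\lambda\circ J_0=d|p|$. We choose $J$ to agree with $J_0$ on $\{|p|\le2\}$. A generic perturbation supported in $\{|p|<1\}$, which we suppress from the notation, makes all of the countably many increasing sequences transverse.

\begin{lem}\label{lem:escape}
Every $J$-holomorphic polygon with boundary on the $L_k$ and corners at interior intersection points lies in $\{|p|\le1\}$. The same holds for $J_0$-holomorphic polygons with boundary on the sections of the $f_k$.
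\end{lem}

\begin{proof}[Proof, following {\cite[Lemma 7.2]{AS}}]
On $\Lambda_f$ the form $\lambda$ has the primitive
\begin{equation}\label{eq:primitive}
2\pi(f-p\cdot\nabla f),
\end{equation}
which vanishes wherever $f$ is homogeneous of degree one. Thus $\lambda$ has a primitive on each of our Lagrangians which vanishes for $1\le|p|\le2$.

Suppose that a polygon $u$ leaves $\{|p|\le1\}$. For generic $s>1$ close to $1$, the set $\Sigma=u^{-1}\{|p|\ge s\}$ is a non-empty compact surface with corners. The Lagrangian arcs of its boundary contribute zero to $\int_{\partial\Sigma}u^*\lambda$. The rest of $\partial\Sigma$ is non-empty, since the corners of $u$ lie in $\{|p|<1\}$. If $\xi$ is a positive tangent vector there, then $i\xi$ points into $\Sigma$, so
\[ \lambda(du(\xi))=-d|p|(du(i\xi))<0. \]
By Stokes' theorem $\Sigma$ has negative area, which is impossible.
\end{proof}

The full sub-pre-category of $\Fuk(N,M)$ on the $L_k$ is the one in Theorem \ref{main}. By the lemma, it can be computed with the sections of the conical functions $f_k$, and $M$ plays no further role.

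\section{General results on conical graphs}\label{sec:general}

\subsection{Continuation cocycles}
All functions in this section are conical, and we measure their size on the unit ball. We grade each $\Lambda_f$ by continuity from $\Lambda_0$, and give it the spin structure determined by the coordinates $p$. The $L_k$ carry the corresponding brane structures.

A pair $(f,g)$ is \emph{non-characteristic} if $g-f$ has no critical point in $\{|p|\ge1\}$; that is, if $\Lambda_f$ and $\Lambda_g$ are disjoint at infinity. If moreover $g-f$ is Morse, then the Floer complex $\CF^*(f,g)$ of $(\Lambda_f,\Lambda_g)$ is generated by the critical points of $g-f$, graded by Morse index. In particular
\begin{equation}\label{eq:nonneg}
\CF^{i}(f,g)=0\quad\text{for }i<0.
\end{equation}
The \emph{action} of a generator is $A(x)=(g-f)(x)$. By \eqref{eq:primitive} and Stokes' theorem, a polygon with inputs $x_1,\dots,x_d$ and output $y$ has area
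\begin{equation}\label{eq:area}
2\pi\Big(A(y)-\sum A(x_i)\Big).
\end{equation}

Write $f\prec g$ if $g-f>0$ on $\{|p|\ge1\}$. Such a pair is non-characteristic by Euler's identity. The segment from $g$ to $f$ then gives an isotopy from $\Lambda_g$ to $\Lambda_f$ which is positive at infinity, since $\lambda$ takes the value $2\pi(g-f)$ on its velocity.

We use the following standard properties of the Floer cohomology of cylindrical exact Lagrangians \cite[Section 3.3]{GPS1}. The class $c(f,g)$ is the continuation element of the positive isotopy just described.
\begin{enumerate}
\item[(F1)] $\HF^*(f,g)$ is invariant under deformations through non-characteristic pairs.
\item[(F2)] If $f\prec g$, there is a canonical class $c(f,g)\in\HF^0(f,g)$. If $f\prec g\prec h$, then $c(g,h)\cdot c(f,g)=c(f,h)$.
\item[(F3)] If $f\prec g$, and $(f',h)$ is non-characteristic for every $f'$ on the segment from $f$ to $g$, then multiplication by $c(f,g)$ is an isomorphism $\HF^*(g,h)\to\HF^*(f,h)$.
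\end{enumerate}
The reference treats Liouville manifolds of finite type. It applies here because $\theta$ is bounded on any compact family of the $\Lambda_f$, so that we may work in a large finite cover of $N$. The classes are natural under deck transformations, which identify $c(f,g)$ with $c(f+m,g+m)$.

By \eqref{eq:nonneg}, the class $c(f,g)$ is represented by a \emph{unique} cocycle, and $\mu_d$ vanishes on inputs of degree zero when $d\ge3$. Therefore, at the chain level,
\begin{equation}\label{eq:strict}
\mu_2\big(c(g,h),c(f,g)\big)=c(f,h),\qquad \mu_d(c,\dots,c)=0\ \text{ for }d\ne2 .
\end{equation}

\begin{lem}\label{lem:rankone}
If $f\prec g$, then $\HF^*(f,g)$ is one-dimensional and spanned by $c(f,g)$.
\end{lem}

\begin{proof}
The functions which are positive on $\{|p|\ge1\}$ form a convex set. It contains a function whose only critical point is a non-degenerate minimum, so the dimension is one by (F1). Now take $h\succ g$. By (F3), multiplication by $c(f,g)$ is an isomorphism between non-zero spaces, so $c(f,g)\neq0$.
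\end{proof}

\subsection{Triangles of small area}\label{sec:small}
We shall need finite configurations of auxiliary Lagrangians which have triple points. We put them in general position by a $C^\infty$-small perturbation of the functions in the open unit ball. Moduli spaces involving an auxiliary Lagrangian are made regular by small, consistent, domain-dependent perturbations of $J_0$ \cite[Section 9]{Sei}; data already chosen for other moduli spaces are kept.

When an unperturbed difference is Morse, we continue to label generators by its critical points, and $A$ denotes the \emph{unperturbed} action. Formula \eqref{eq:area} then holds up to an error which tends to zero with the perturbation. As there are finitely many possible values, $A(y)\ge\sum A(x_i)$ for every polygon once the perturbation is small.

\begin{lem}\label{lem:triangle}
Suppose that $f_0,f_1,f_2$ are pairwise non-characteristic, with Morse differences. The following hold after any sufficiently small perturbation.
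\begin{enumerate}
\item The differential $\mu_1$ strictly increases $A$.
\item Let $x_1,x_2,y$ be generators of $\CF^*(f_0,f_1)$, $\CF^*(f_1,f_2)$, $\CF^*(f_0,f_2)$, with $A(y)=A(x_1)+A(x_2)$ and $\deg y=\deg x_1+\deg x_2$. The coefficient of $y$ in $\mu_2(x_2,x_1)$ is $\pm1$ if $x_1=x_2=y$ as points of $\bR^n$, and is zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
As the perturbation tends to zero, strips and triangles which preserve $A$ have area tending to zero. By Gromov compactness they converge to constant maps, so all their corners have the same label. For a strip counted by $\mu_1$ this is excluded by the degrees.

It remains to consider the constant triangle at a triple point, which has index zero by the hypothesis on degrees. An element of the kernel of its linearized operator is a holomorphic triangle in a symplectic vector space, with boundary on three Lagrangian subspaces, which decays exponentially at the corners. It has zero energy by Stokes' theorem, and so vanishes. The constant triangle is therefore regular, and it deforms to exactly one triangle of the perturbed problem.
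\end{proof}

\begin{lem}\label{lem:minimum}
Suppose that $f_0\prec f_1$ and that $h=f_1-f_0$ is a non-negative Morse function. After any sufficiently small perturbation, every zero $x$ of $h$ appears in the cocycle $c(f_0,f_1)$ with non-zero coefficient.
\end{lem}

\begin{proof}
Take a conical function $e\ge0$ whose only critical point is a non-degenerate minimum at $x$, of value zero. After multiplying $e$ by a large constant and perturbing it away from $x$, we may assume that $e\ge2h$ and that $e-h$ is Morse. Put $f_2=f_0+e$, so that $f_1\prec f_2$. By \eqref{eq:strict} and Lemma \ref{lem:rankone},
\[ \mu_2\big(c(f_1,f_2),c(f_0,f_1)\big)=c(f_0,f_2) \]
is a non-zero multiple of $x$, which has action zero. All possible inputs have non-negative action. By Lemma \ref{lem:triangle}, only the pair of inputs $(x,x)$ can contribute.
\end{proof}

\subsection{Acyclic cubes}
Let $S$ be a finite set. A \emph{cube} is a family $F=(F_I)_{I\subset S}$ such that $F_{I'}\prec F_I$ whenever $I'\supsetneq I$. When the $F_I$ are in general position, the cocycles $c(F_{I\cup\sigma},F_I)$ for $\sigma\notin I$, with the usual Koszul signs, define a twisted complex
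\[ K(F)=\bigoplus_{I\subset S}\Lambda_{F_I}[\,|I|\,]. \]
The Maurer--Cartan equation follows from \eqref{eq:strict}.

\begin{prop}\label{prop:cube}
Let $F$ be a cube and $G$ a function, in general position. Suppose that there are functions $f$ and $h_\sigma\ge0$, for $\sigma\in S$, with the following properties, where $h_I=\sum_{\sigma\in I}h_\sigma$.
\begin{enumerate}
\item No point lies in the supports of all the $h_\sigma$.
\item For every $I$ we have $f-h_I\prec F_I$, and $(f',G)$ is non-characteristic for every $f'$ on the segment from $f-h_I$ to $F_I$.
\end{enumerate}
Then the complex $\hom(K(F),\Lambda_G)$ is acyclic.
\end{prop}

\begin{proof}
We first replace $F$ by a more convenient cube. Condition (2) is open, so we may perturb $f$ to make all the functions $g_I=G-f+h_I$ Morse. Let $Z$ be the union of their critical sets, a finite subset of the open unit ball.

Choose a $C^2$-small conical function $\rho\ge0$ which vanishes exactly on $Z$, with non-degenerate Hessian there. For generic such $\rho$, every $h_\sigma+\rho$ is Morse. The functions
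\[ F'_I=f-h_I-|I|\rho \]
form a cube, with
\[ F'_I-F'_{I\cup\sigma}=h_\sigma+\rho\ge0,\qquad G-F'_I=g_I+|I|\rho. \]
Since $\rho$ is small and vanishes to second order on $Z$, the function $G-F'_I$ has the same critical points, indices and critical values as $g_I$. Now perturb $F'$ as in Section \ref{sec:small}.

By \eqref{eq:strict}, the cocycles $c(F'_I,F_I)$ form a closed morphism $K(F')\to K(F)$. The induced map
\[ \hom(K(F),\Lambda_G)\to\hom(K(F'),\Lambda_G) \]
respects the filtration by $|I|$, and is a quasi-isomorphism on the graded pieces by (F3). It is therefore enough to show that its target is acyclic.

The target has a basis of pairs $(I,x)$, where $x$ is a critical point of $g_I$. Its differential is a sum of terms $\pm\mu_d(x,c,\dots,c)$, each of which raises $|I|$ by $d-1$. Every generator occurring in one of the cocycles $c$ has non-negative action, so the differential does not decrease $A$.

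Pass to the associated graded complex for $A$. By Lemma \ref{lem:triangle}(1), the terms with $d=1$ disappear. If we now filter by $|I|$, the first differential of the spectral sequence is $\sum_\sigma\pm d_\sigma$, where $d_\sigma$ is the action-preserving part of $\mu_2(\,\cdot\,,c(F'_{I\cup\sigma},F'_I))$. By Lemma \ref{lem:triangle}(2), $d_\sigma$ does not change the point $x$. This page of the spectral sequence thus splits as a direct sum of complexes $C_x$, for $x\in Z$.

Fix $x$, and choose $\sigma$ such that $h_\sigma$ vanishes near $x$. If $\sigma\notin I$, then $g_I=g_{I\cup\sigma}$ near $x$. Hence $(I,x)$ is a generator if and only if $(I\cup\sigma,x)$ is, and they have the same Morse index and action. Moreover $x$ is a zero of $h_\sigma+\rho$. By Lemmas \ref{lem:triangle} and \ref{lem:minimum}, $d_\sigma$ takes $(I,x)$ to a non-zero multiple of $(I\cup\sigma,x)$. So $C_x$ is the cone of an isomorphism, and is acyclic. Both filtrations are finite, and the proposition follows.
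\end{proof}

\section{HMS for toric varieties: Monomials $\subset$ Fukaya}\label{sec:monomials}

For $a\in\bZ^r$, write $\cO(a)=\cO(\sum a_jD_j)$. For $m\in\bZ^n$, put $\dv m=(\langle m,\alpha_j\rangle)_j$. We use the following facts from \cite[Sections 3.4 and 3.5]{Ful}. Every line bundle is isomorphic to some $\cO(a)$. The monomials $\chi^m$ with $a+\dv m\ge0$ form a basis of its global sections. It is ample exactly when $\psi_a$ is strictly convex with respect to $\Delta$, and in that case its higher cohomology vanishes. (For us, a convex function is a maximum of linear ones.)

We define three directed $A_\infty$ categories with set of objects $\bZ$. For $k<l$ their morphisms are
\begin{align*}
\cA(k,l)&=\CF^*(L_k,L_l)=\bigoplus_{m\in\bZ^n}\CF^*(f_k,f_l+m),\\
\cB(k,l)&=H^0(X,\cO(a^l-a^k)),\\
\cC(k,l)&=\check C^*(X,\cO(a^l-a^k)).
\end{align*}
In each of them the endomorphisms of an object are the multiples of a strict unit, and there are no morphisms from $k$ to $l$ if $k>l$. The splitting of $\cA(k,l)$ comes from Lemma \ref{lem:escape}. Since polygons lift to the universal cover, the products add the weights $m$.

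The ordinary category $\cB$ is the subcategory of degree zero cocycles of $\cC$. We now embed it in $\cA$.

\subsection{Monomials as continuation cocycles}

\begin{lem}\label{lem:types}
Let $f$ and $g$ be conical functions of types $(a,E)$ and $(b,E')$, where $E$ lies to the left of $E'$.
\begin{enumerate}
\item The pair $(f,g)$ is non-characteristic.
\item If $b_j\ge a_j$ for all $j$, then $f\prec g$.
\item If $\cO(b-a)$ is ample and $b_j<a_j$ for some $j$, then $\HF^*(f,g)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h=g-f$. On $U_j\cap\{|p|\ge1\}$ we have $\partial_{\alpha_j}h\in b_j-a_j+(0,1)$. This is positive if $b_j\ge a_j$ and negative otherwise. The $U_j$ cover $\bR^n$, so (1) follows.

For (2), let $\psi=\psi_{(1,\dots,1)}$, which is positive away from the origin. On $\{|p|\ge1\}$ the function $h/\psi$ is constant along rays, so it attains its minimum at a point $p\in U_j$ with $|p|>1$, for some $j$. Differentiating in the direction $\alpha_j$ and using \eqref{eq:slope}, we find that this minimum equals $\partial_{\alpha_j}h(p)>0$.

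For (3), note that strict convexity with respect to the simplicial fan $\Delta$ is an open condition. So $\psi_{b-a+\eps}$ is convex for small $\eps>0$. Being homogeneous, it is subadditive, and hence
\[ \partial_{\alpha_j}\psi_{b-a+\eps}\le\psi_{b-a+\eps}(\alpha_j)=b_j-a_j+\eps<0 \]
almost everywhere, for the given $j$. By \eqref{eq:deriv}, the function $h'=\psi^\eta_{b-a+\eps}$ has no critical points when $\eta$ is small. For every $i$, the derivatives $\partial_{\alpha_i}h$ and $\partial_{\alpha_i}h'$ have the same sign on $U_i\cap\{|p|\ge1\}$. Applying (F1) to the segment between $h$ and $h'$, we obtain $\HF^*(f,g)\cong\HF^*(f,f+h')=0$.
\end{proof}

The function $f_l+m$ has type $(a^l+\dv m,E_l)$. If $k<l$ and $\chi^m\in\cB(k,l)$, part (2) of the lemma shows that $f_k\prec f_l+m$. By \eqref{eq:strict}, the assignment
\[ \chi^m\longmapsto c(f_k,f_l+m) \]
defines a strict $A_\infty$ functor $\cB\to\cA$, that is, one with no higher terms.

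\begin{prop}\label{prop:ample}
If $k<l$ and $\cO(a^l-a^k)$ is ample, then both maps
\[ \cA(k,l)\longleftarrow\cB(k,l)\longrightarrow\cC(k,l) \]
are quasi-isomorphisms.
\end{prop}

\begin{proof}
If $\chi^m$ is a global section, the cohomology of the summand of $\cA(k,l)$ of weight $m$ has $c(f_k,f_l+m)$ as a basis, by Lemma \ref{lem:rankone}. Otherwise that summand is acyclic, by Lemma \ref{lem:types}(3). The statement for $\cC$ is the vanishing of higher cohomology.
\end{proof}

\subsection{Koszul complexes}
Let $S$ be the set of maximal cones of $\Delta$. For $\sigma\in S$, let $e^\sigma\in\bZ^r$ be the invariant divisor which is linearly equivalent to $H$ and has $e^\sigma_j=0$ whenever $\alpha_j\in\sigma$. It is effective because $H$ is ample, and it misses the affine chart of $\sigma$. These divisors therefore have no common point.

Given $k\in\bZ$ and an integer $q\ge1$, choose indices $k_I$, for $I\subset S$, such that
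\[ k_\emptyset=k,\qquad k_{I'}<k_I\ \text{ if }I'\supsetneq I,\qquad a^{k_I}=a^k-q\sum_{\sigma\in I}e^\sigma . \]
The indices other than $k_\emptyset$ can be taken as negative as we wish. The morphisms $\pm\chi^0\in\cB(k_{I\cup\sigma},k_I)$ define a complex $K$ over $\cB$, with $k_I$ in degree $-|I|$. We call it a \emph{Koszul complex at $k$ of exponent $q$}, and regard it also as a twisted complex over $\cA$ and over $\cC$.

The underlying complex of line bundles is the Koszul complex of a family of sections with no common zero, so it is exact. Since the cover is affine, forming \v{C}ech complexes preserves exactness. In particular,
\begin{equation}\label{eq:left}
\hom_\cC(i,K)\text{ is acyclic if }i<k_I\text{ for all }I.
\end{equation}

\begin{prop}\label{prop:koszul}
If $K$ is a Koszul complex at $k$, and $l>k$, then $\hom_\cA(K,l)$ and $\hom_\cC(K,l)$ are acyclic.
\end{prop}

\begin{proof}
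For $\cC$, this follows from the exactness of the dual complex of line bundles. For $\cA$, put $F_I=f_{k_I}$. Then
\[ \hom_\cA(K,l)=\bigoplus_{m\in\bZ^n}\hom(K(F),\Lambda_{f_l+m}), \]
and we check the hypotheses of Proposition \ref{prop:cube} for $G=f_l+m$. Choose an index $i$ smaller than all the $k_I$, and set
\[ f=\psi^\eta_{a^k+\eps_i},\qquad h_\sigma=\psi^\eta_{qe^\sigma}. \]
In defining $h_\sigma$ by \eqref{eq:smooth}, we use a density $\beta$ supported in the interior of $\sigma$.

The function $\psi_{qe^\sigma}$ is non-negative and vanishes on $\sigma$. If $p\in\sigma$, the points $p+\eta\varrho(p)y$ with $y\in\operatorname{supp}\beta$ form a compact subset of the interior of $\sigma$. Hence $h_\sigma$ is non-negative and vanishes in a neighbourhood of $\sigma$. The maximal cones cover $\bR^n$, which gives condition (1).

For small $\eta$, \eqref{eq:deriv} shows that $f-h_I$ has type $(a^{k_I},E_i)$. So $f-h_I\prec F_I$, by Lemma \ref{lem:types}(2). Every function on the segment between them has type $(a^{k_I},E)$, where $E$ is the convex hull of $E_i\cup E_k$. This interval lies to the left of $E_l$, and Lemma \ref{lem:types}(1) gives the rest of condition (2).
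\end{proof}

\section{HMS for toric varieties: Fukaya = \v{C}ech}\label{sec:algebra}

What remains is algebra. Let $\cK$ be the set of all Koszul complexes. For $\cE$ equal to $\cA$, $\cB$ or $\cC$, let $\cE/\cK$ be the quotient described in Appendix \ref{app:precat}. Its cohomology is computed in the Verdier quotient of $H^0\Tw\cE$ by the thick subcategory $\langle\cK\rangle$ generated by $\cK$. We write $\Hom$ for the total cohomology of a morphism complex.

\begin{prop}\label{prop:zigzag}
Each of the functors
\[ \cA\longrightarrow\cA/\cK\longleftarrow\cB/\cK\longrightarrow\cC/\cK\longleftarrow\cC \]
is a quasi-isomorphism on morphisms from $k$ to $l$ whenever $k<l$.
\end{prop}

\begin{proof}
Fix $k<l$. For each $q\ge1$, choose a Koszul complex at $k$ of exponent $q$ whose other indices are less than $-q$. Separating the term $I=\emptyset$ exhibits it as the cone of a morphism $\pi_q\colon P_q\to k$ in $\Tw\cB$, and $\pi_q$ becomes invertible in all three quotients.

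The sum of a fixed divisor and a large multiple of $H$ is ample. So, given any object $i$, Proposition \ref{prop:ample} applies to the morphisms from every term of $P_q$ to $i$ once $q$ is large. For $\cE=\cA$ or $\cC$, and any fixed $Y\in\Tw\cB$, it follows that
\begin{equation}\label{eq:deep}
\Hom_\cB(P_q,Y)\to\Hom_\cE(P_q,Y)\ \text{ is bijective for }q\gg0.
\end{equation}
If $Y$ is a Koszul complex, the target vanishes for $\cE=\cC$ and $q\gg0$, by \eqref{eq:left}. Hence so does the source, and so does the target for $\cE=\cA$. Each object of $\langle\cK\rangle$ is built from finitely many Koszul complexes. In all three categories, therefore,
\begin{equation}\label{eq:orth}
\Hom(P_q,Z)=0\ \text{ for each }Z\in\langle\cK\rangle\text{ and }q\gg0.
\end{equation}

Consider, in any of the three categories, the map
\[ \Phi_q\colon\Hom_\cE(P_q,l)\to\Hom_{\cE/\cK}(k,l),\qquad \phi\mapsto\phi\circ\pi_q^{-1}. \]
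A homogeneous element of the target is represented by a roof $k\leftarrow Y\to l[d]$ whose first arrow has its cone in $\langle\cK\rangle$. By \eqref{eq:orth}, $\pi_q$ lifts to $Y$ for $q\gg0$. Thus \emph{each element of the target lies in the image of $\Phi_q$ for all large $q$}.

Now let $\cE=\cA$ or $\cC$. Proposition \ref{prop:koszul} says that
\[ \pi_q^*\colon\Hom_\cE(k,l)\to\Hom_\cE(P_q,l) \]
is bijective. The map $\Hom_\cE(k,l)\to\Hom_{\cE/\cK}(k,l)$ equals $\Phi_q\circ\pi_q^*$ for every $q$, so it is surjective. A morphism in its kernel factors through an object of $\langle\cK\rangle$. It is then killed by $\pi_q^*$ for large $q$, by \eqref{eq:orth}, and so is zero. This proves the claim for $\cE\to\cE/\cK$, and shows that $\Phi_q$ is bijective for $\cE$.

Finally, consider the commutative square
\[
\begin{CD}
\Hom_\cB(P_q,l) @>{\Phi_q}>> \Hom_{\cB/\cK}(k,l)\\
@VVV @VVV\\
\Hom_\cE(P_q,l) @>{\Phi_q}>> \Hom_{\cE/\cK}(k,l).
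\end{CD}
\]
For large $q$ the left arrow is bijective, by \eqref{eq:deep}, and so is the bottom one. Hence the right arrow is surjective. It is also injective, because each element of its source comes from the top left corner for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regard the five categories of Proposition \ref{prop:zigzag} as pre-categories whose transverse sequences are the strictly increasing ones. Then $\cA$ is the full sub-pre-category of $\Fuk(N,M)$ on the $L_k$, and the four functors are quasi-equivalences. The functor $\cC\to\Cech(X)$ taking $k$ to $\cO(a^k)$ is an isomorphism on the morphism complexes of transverse pairs, and reaches every line bundle up to isomorphism. It is therefore a quasi-equivalence too.

If $k<l$ and $a^k=a^l$, then $\chi^0\in\cC(k,l)$ is a quasi-isomorphism. Each divisor occurs arbitrarily far out in both directions, so $\cC$ is unital. Unitality depends only on the transverse sequences and on the product in cohomology. It thus holds for all five pre-categories, and in particular for $\cA$.
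\end{proof}

\appendix

\section{Deforming the potential}\label{app:potential}

We prove Proposition \ref{prop:collar}. We first isotope $W_t$ to a potential which maps our sections to straight lines, and then bend these lines into the origin.

\subsection{Adapting the potential to the fan}

\begin{lem}\label{lem:isotopy}
A smooth family of potentials $V^s$ which is constant outside a compact set is an isotopy.
\end{lem}

\begin{proof}
Along the zero set $M^s$, let $Y_s$ be the vector field which is $\omega$-orthogonal to $M^s$ and satisfies $dV^s(Y_s)=-\partial_sV^s$. The covector field $\omega(\cdot,Y_s)$ annihilates $TM^s$. It is therefore the differential, along $M^s$, of a compactly supported function vanishing on $M^s$, which can be chosen smoothly in $s$. The Hamiltonian flow of these functions carries $M^0$ to $M^s$.
\end{proof}

\begin{lem}\label{lem:model}
There are closed cones $U_j\subset\St_j\cup\{0\}$ covering $\bR^n$ such that, for large $t$, $W_t$ is isotopic to a potential $V$ of the following form. Over a compact set $\Omega\supset\{|p|\le3\}$,
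\[ V=-1+\sum_jw_j(p)\,e^{i\langle\alpha_j,\theta\rangle}, \]
where $w_j\ge0$ is supported in $U_j\cap\{|p|>3\}$. Every $s\in(0,1)$ is a regular value of $w=\sum w_j$, and $\{w\le s\}$ is a closed disc in the interior of $\Omega$.
\end{lem}

\begin{proof}
Put $R=\log t$ and $x_j(u)=\langle\alpha_j,u\rangle-\nu_j$, and let $Q$ be the polytope on which all $x_j\le0$. Since translations in $p$ are symplectic, we may translate $Q$, and so assume that all $\nu_j>0$. As $H$ is ample, facets of $Q$ meet only if the corresponding $\alpha_j$ span a cone of $\Delta$. Choose $0<\delta<\frac13\min\nu_j$ and a compact neighbourhood $Q^+$ of $Q$ such that, at each point of $Q^+$, the $\alpha_j$ with $x_j\ge-3\delta$ span a cone of $\Delta$.

\emph{Changing the K\"ahler potential.} Let $\xi\ge0$ be a smooth convex function on $\bR$, with bounded derivative, which vanishes exactly on $(-\infty,-3\delta]$. On the compact set $Q_j=Q\cap\{x_j\ge-2\delta\}$, the vector $\sum_i\xi'(x_i)\alpha_i$ lies in $\St_j$. Hence, for small $\eta\in(0,1)$, the gradient of
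\[ \varphi_0(u)=\sum_i\xi(x_i(u))+\eta|u|^2/2 \]
maps $Q_j$ into $\St_j$. It also fixes the origin.

Let $\varphi$ be a regularized maximum of $\varphi_0$ and $|u|^2/2-C$, with $C$ so large that $\varphi=\varphi_0$ on $Q^+$. Then $\varphi$ has positive definite Hessian, and $\nabla\varphi$ is a diffeomorphism of $\bR^n$ which is the identity outside a compact set. Choose closed cones $U_j\subset\St_j\cup\{0\}$ which are large enough to contain $\nabla\varphi(Q_j)$ and to cover $\bR^n$.

Define coordinates $u$ on $N$ by $p=R\nabla\varphi(u)$. The complex structure with holomorphic coordinates $Ru+i\theta$ is compatible with $\omega$. Its metric is given by the Hessian of $\varphi$, so it is comparable with the flat metric uniformly in $R$. The function
\[ V^0=-1+\sum_je^{Rx_j(u)+i\langle\alpha_j,\theta\rangle} \]
is holomorphic for this structure and is the composite of $W_t$ with a diffeomorphism. It is therefore a potential. Interpolating linearly between $|u|^2/2$ and $\varphi$, and applying Lemma \ref{lem:isotopy}, we see that it is isotopic to $W_t$.

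\emph{Cutting off the small monomials.} Let $\zeta$ be a smooth non-decreasing function on $\bR$ which is $0$ on $(-\infty,-2\delta]$ and $1$ on $[-\delta,\infty)$. Let $\zeta_Q$ be a cutoff function which is supported in $Q^+$ and equals $1$ on $Q$. For $s\in[0,1]$, put
\[ V^s=V^0-s\,\zeta_Q(u)\sum_j\big(1-\zeta(x_j)\big)e^{Rx_j+i\langle\alpha_j,\theta\rangle}. \]
The correction is $O(e^{-R\delta})$ in the $C^1$ norm. At a zero of $V^s$ over $Q^+$, the monomials with $x_j\ge-\delta$ sum to $1+O(e^{-R\delta})$, and their exponents are linearly independent. So $|\partial V^s|$ is bounded below there independently of $R$, while $|\bar\partial V^s|=O(e^{-R\delta})$. The inequality $|\bar\partial V^s|<|\partial V^s|$ implies that $dV^s$ is surjective with symplectic kernel \cite[Section 1]{Don}. For large $R$, then, every $V^s$ is a potential, and $V=V^1$ is isotopic to $W_t$ by Lemma \ref{lem:isotopy}.

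Take $\Omega=R\nabla\varphi(Q)$ and $w_j=\zeta(x_j)e^{Rx_j}$. The function $w_j$ is supported in $R\nabla\varphi(Q_j)$, which gives the statements involving $|p|$ when $R$ is large. As a function of $u$, the sum $w$ vanishes near $0$ and is at least $1$ on $\partial Q$. Its radial derivative is positive wherever $w>0$, because $\langle\alpha_j,u\rangle>0$ on $Q_j$. So its sublevel sets are smooth star-shaped discs.
\end{proof}

\subsection{Attaching the collars}

\begin{proof}[Proof of Proposition \ref{prop:collar}]
The potential $W$ is isotopic to $V$. After pulling back by the symplectic isotopy, we may assume that $V_0=V$ and $V_1=W$ are joined by potentials $V_\tau$ with the same zero set $M$. Since $V=-1$ on $\{|p|\le3\}$, this region misses $M$.

We first interpolate between $V$ and $W$. Let $N_0$ be a compact neighbourhood of $\{p\in\Omega\}$ in $N$. As every $V_\tau$ cuts out $M$ transversally, there is a constant $C$ such that, on $N_0$,
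\[ |V|\le C|V_\tau|,\qquad|\partial_\tau V_\tau|\le C|V|. \]
Fix $\kappa_0\in(0,1)$ such that every $V_\tau$ is a submersion with symplectic fibres on $N_1=N_0\cap\{|V|\le\kappa_0\}$.

Given a small $\kappa>0$, choose a smooth function $\tau\colon[0,\infty)\to[0,1]$ which is $1$ near $0$, vanishes on $[\kappa,\infty)$, and satisfies $|x\tau'(x)|\le\kappa$. This is possible because $\int_0dx/x$ diverges. Set
\[ V'=V_{\tau(|V|)}. \]
Then $V'=W$ near $M$, and $V'=V$ where $|V|\ge\kappa$. At each point of $N_1$, the differential $dV'$ is within $O(\kappa)$ of one of the $dV_\tau$. For small $\kappa$, it follows that $V'$ is a submersion with symplectic fibres on $N_1$, whose horizontal lifts are bounded independently of $\kappa$.

Consider parallel transport for $V'$ along a path of length at most $3\kappa$ ending at $0$, starting from a point over $\Omega$. The point moves a distance $O(\kappa)$, and satisfies $|V|\le C|V'|\le3C\kappa$. We fix $\kappa$ so small that it cannot leave the interior of $N_1$. The transport is then defined along the whole path.

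Next, choose a smooth function $b$ on $[-1,0]$ which is positive in the interior, equals $1+x$ for $x\le-\kappa$, and equals $-x$ near $0$. For $0<\eps<1/4$ the curves
\[ \gamma_\eps(x)=x-i\tan(2\pi\eps)\,b(x),\qquad-1\le x\le0, \]
meet one another only at their endpoints. Near $0$, the curve $\gamma_\eps$ is a segment of argument $\pi+2\pi\eps$. Choose $\bar\eps<1/4$ so small that, for $\eps<\bar\eps$, the part of $\gamma_\eps$ over $[-2\kappa,0]$ has length at most $3\kappa$ and $\cos2\pi\eps>1-2\kappa$.

Let $f$ and $\eps$ be as in the proposition. On the section of $f$ over $\Omega$,
\[ V=-1+w(p)\,e^{-2\pi i\eps}. \]
Restrict this section to the disc $\{w\cos2\pi\eps\le1-2\kappa\}$. There $V'=V$ takes values in $\gamma_\eps([-1,-2\kappa])$, and the boundary sphere is Lagrangian in the fibre over $\gamma_\eps(-2\kappa)$. Define the collar to be the parallel transport of this sphere, for $V'$, along the rest of $\gamma_\eps$.

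Near the sphere, both the section and the collar are unions of characteristics of the hypersurface $(V')^{-1}(\gamma_\eps)$, so they join smoothly. They lie over different parts of $\gamma_\eps$, so their union is an embedded Lagrangian disc. It is admissible because $V'=W$ near $M$. The collar lies in $N_1$, which misses $\{|p|\le3\}$. Finally, $V'$ maps the whole disc into $\gamma_\eps$, and the collar into $\gamma_\eps([-2\kappa,0])$. The collar can therefore meet a disc with a different $\eps$ only over $0$, that is, in $M$.
\end{proof}

\section{Pre-categories and quotients}\label{app:precat}

An \emph{$A_\infty$ pre-category} \cite{KS} has a class of objects and a class of finite sequences of objects, called transverse, which is closed under passing to subsequences. Morphism complexes and products $\mu_d$ are given only for transverse sequences, on which they satisfy the $A_\infty$ equations. An $A_\infty$ category becomes a pre-category once we specify the transverse sequences; for $\Cech(X)$ we take all of them.

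A degree zero cocycle is a \emph{quasi-isomorphism} if left and right multiplication by it induce isomorphisms on cohomology whenever they are defined. The pre-category is \emph{unital} if every transverse sequence can be extended at both ends by objects quasi-isomorphic to any prescribed object. A \emph{quasi-equivalence} is an $A_\infty$ functor which preserves transverse sequences, is a quasi-isomorphism on the complex of each transverse pair, and reaches every object up to quasi-isomorphism. Two pre-categories are \emph{quasi-equivalent} if they are joined by a zigzag of such functors.

Let $\cE$ be a strictly unital $A_\infty$ category over a field, and let $\cK$ be a set of twisted complexes. There is a unital $A_\infty$ category $(\Tw\cE)/\cK$ with a functor from $\Tw\cE$ which is the identity on objects. It is natural for strict functors preserving $\cK$, and its cohomological morphism spaces are those of the Verdier quotient $H^0\Tw\cE/\langle\cK\rangle$. This is Drinfeld's quotient \cite[Section 3]{Dr}, extended to $A_\infty$ categories in \cite{LO}; see also \cite[Section 3.1]{GPS1}. We write $\cE/\cK$ for its full subcategory on the objects of $\cE$.

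\end{document}
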